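\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\mathsf e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Weakly self-avoiding walk in a random potential]{On the free energy of the weakly self-avoiding walk in a random potential in dimension $d=3$}
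\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weakly self-avoiding walk on $\Z^3$ in an i.i.d.\ Gaussian potential of strength $\beta$. The Harris criterion predicts that self-avoiding polymers are affected by arbitrarily weak disorder in dimensions two and three. Lacoin confirmed this in dimension two. In dimension three the criterion rests on the unproved bound $\nu<2/3$ for the end-to-end exponent, and only a conditional result was available. We prove, with no assumption on exponents, that the quenched free energy is strictly smaller than the annealed one for every $\beta>0$ and every repulsion strength for which the annealed walk is self-repelling.
\end{abstract}

\maketitle

\section{Introduction}

The weakly self-avoiding walk, or Domb--Joyce model, is a nearest-neighbour path on $\Z^d$ which pays a fixed energy for each self-intersection. We place it in a frozen medium: each site $x$ carries a standard Gaussian variable $\omega_x$, and the path collects $\beta\omega_x$ at each visit. This is a basic model of a polymer with excluded volume in a random environment.

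For small $\beta$, the averaged (\emph{annealed}) partition function is that of a homogeneous weakly self-avoiding walk. Disorder is called \emph{relevant} if the typical (\emph{quenched}) partition function is exponentially smaller for every $\beta>0$. According to the Harris criterion \cite{Ha}, this should be so when $d\nu<2$, where $\nu$ is the end-to-end exponent of the homogeneous walk. Le Doussal and Machta \cite{LDM} predicted that self-avoiding polymers are indeed always in a strong disorder phase for $d<4$. Lacoin \cite{L14} proved the strict inequality for the self-avoiding walk on a planar percolation cluster, and conjectured it for $d=3$.

The obstacle in dimension three lies in the homogeneous model. One expects $\nu\approx0.59$ and the criterion asks for $\nu<2/3$, but the available bounds on the displacement \cite{DH,APPP} do not even give $\nu<1$. Our main result is that disorder is nevertheless provably relevant for the three-dimensional weakly self-avoiding walk.

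\medskip

The proof combines a fractional moment estimate, a coarse-graining, and a change of measure which penalizes a quadratic form of the environment. We take this scheme from the work of Berger and Toninelli \cite{BT} on the Random Walk Pinning Model in dimension three. It originates in \cite{GLT,T}, and was applied to polymers in \cite{L10,Z,L14}. Our use of it differs in two respects.

\begin{itemize}
\item In \cite{BT} the kernel of the quadratic form is explicit, and its effect is computed with the Local Limit Theorem. No such theorem is available here. We show that many paths survive \emph{every} change of measure in a large class, and select the kernel afterwards by convexity. If the free energies coincide, this yields a rich family of paths which cross a box of side $L$ in time at most $L^{3/2+o(1)}$ and which hardly overlap.

\item The change of measure alone gives no contradiction. We obtain one by gluing such paths into a family with more entropy than the annealed model allows. Refuting a hypothetical stretched behaviour by surgery is the strategy of Duminil-Copin and Hammond \cite{DH}, and cutting a path at its maximum goes back to Hammersley and Welsh \cite{HW}. The two gluing constructions, in Sections \ref{sec:inf} and \ref{sec:fin}, are the new part of the argument.
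\end{itemize}

\section{Model and results}

\subsection{The weakly self-avoiding walk in a random potential}

A \emph{path} is a nearest-neighbour sequence $w=(w_0,\dots,w_n)$ in $\Z^3$ with $w_0=0$. We write $|w|=n$ for its length, $\e(w)=w_n$ for its end-point and $uv$ for concatenation. For $x\in\Z^3$, $|x|$ is the sup-norm and the \emph{height} $h(x)$ is the first coordinate. We set $\Lambda_j=\{x:|x|\le j\}$. The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $\ell^2(\Z^3)$. The local time of $w$ is
\[
\ell_w=\frac12\sum_{t=1}^{|w|}(\delta_{w_{t-1}}+\delta_{w_t}).
\]
Each end-point counts for one half, so that local times add up under concatenation and do not depend on the direction of travel.

Let $(\omega_x)_{x\in\Z^3}$ be i.i.d.\ standard Gaussian variables, with law $\bbP$. For $\beta>0$ and $g>\beta^2/2$, the partition function is
\[
Z_N=\sum_{|w|=N}\exp\big(\beta\la\omega,\ell_w\ra-g\|\ell_w\|^2\big).
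\]
With $\lambda=g-\beta^2/2>0$, one has $\bbE Z_N=\sum_{|w|=N}e^{-\lambda\|\ell_w\|^2}$. This sequence is submultiplicative, and the annealed free energy
\[
\kappa=\lim_{N\to\infty}\frac1N\log\bbE Z_N=\inf_N\frac1N\log \bbE Z_N
\]
is finite. For a fixed repulsion $g$, the condition $\lambda>0$ covers all small $\beta$. For $\lambda<0$ the annealed free energy is infinite.

\subsection{Known results and main theorem}

The closest earlier work concerns the strictly self-avoiding walk.

\begin{theorem}\cite{L14}
Let $S_N$ be the number of open $N$-step self-avoiding paths from the origin in supercritical bond percolation on $\Z^d$, with parameter $p<1$.

If $d=2$, then almost surely $\limsup S_N^{1/N}<\lim(\bbE S_N)^{1/N}$.

If $d=3$, and \emph{if} the homogeneous walk stays within distance $N^\alpha$ of the origin with probability tending to one for some $\alpha<2/3$, then $S_N/\bbE S_N\to0$ in probability.
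\end{theorem}

The second statement is conditional and gives no exponential rate. For self-avoiding walk on random conductors, Chino and Sakai \cite{CS} obtained non-strict bounds in all dimensions. The strict inequalities of \cite{L10,Z} concern directed or stretched polymers, whose annealed behaviour is Gaussian. We know of no unconditional result at weak disorder for a self-repelling walk on $\Z^3$.

\begin{theorem}\label{th:main}
For $d=3$, every $\beta>0$ and every $g>\beta^2/2$,
\[
\limsup_{N\to\infty}\frac1N\log\bbE\sqrt{Z_N}<\frac\kappa2 .
\]
In particular $\limsup\frac1N\bbE\log Z_N<\kappa$, and almost surely $\limsup\frac1N\log Z_N<\kappa$.
\end{theorem}

The last two claims follow from the first by Jensen's inequality, and by Markov's inequality and the Borel--Cantelli lemma. The theorem also shows that two polymers in the same potential overlap extensively.

\begin{corollary}
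Fix $\lambda>0$. Let $\bar\ell_{N,b}$ be the mean local time under the quenched Gibbs measure with parameters $b$ and $g=\lambda+b^2/2$. For every $\beta>0$,
\[
\liminf_{N\to\infty}\frac1N\int_0^\beta b\,\bbE\|\bar\ell_{N,b}\|^2\,\mathrm db>0 .
\]
\end{corollary}

Indeed, Gaussian integration by parts gives $\partial_b\bbE\log Z_N=-b\,\bbE\|\bar\ell_{N,b}\|^2$, and $Z_N\ge e^{\kappa N}$ at $b=0$.

\begin{rem}
We use in an essential way that the repulsion is soft, so that two paths can be glued at a cost proportional to their overlap. Lacoin's conjecture for the \emph{strictly} self-avoiding walk on a three-dimensional percolation cluster is not settled here. The proof uses compactness and gives no estimate of the gap.
\end{rem}

\subsection{An entropy formalism for the annealed model}

Define the \emph{weight} of a path by
\[
W(w)=\exp(-\kappa|w|-\lambda\|\ell_w\|^2).
\]
The weight of a set of paths is the sum of their weights. We have $W(uv)\le W(u)W(v)$, and the set of all paths of length at most $n$ has weight $e^{o(n)}$.

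A \emph{random path} $w$ always takes finitely many values; we use $\bP,\bE$ for paths. With $H$ the Shannon entropy and $Y$ any discrete random variable, set
\[
\cF(w)=H(w)+\bE\log W(w),\qquad \cF(w\mid Y)=H(w\mid Y)+\bE\log W(w)\le\cF(w).
\]
The functional $\cF$ is continuous and concave in the law of $w$. Its maximum over the laws on a finite set $S$ is $\log\sum_SW$, attained by the law proportional to $W$. We also need the densities of $w$ seen from its two ends:
\[
\rho_w^+=\bE\,\ell_w,\qquad\rho_w^-=\bE\,\ell_w(\e(w)+\cdot),\qquad D(w)=\max(\|\rho_w^+\|,\|\rho_w^-\|).
\]

Consider a concatenation $w^1\cdots w^N$ of independent random paths. The \emph{overlap} $O_{ij}$ of $w^i$ and $w^j$, $i<j$, is the expected scalar product of their local times in the concatenation. If $\nu$ is the law of $\e(w^{i+1}\cdots w^{j-1})$, then
\begin{equation}\label{eq:overlap}
O_{ij}=\la\rho^-_{w^i},\nu*\rho^+_{w^j}\ra,\qquad
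\bE\log W(w^1\cdots w^N)=\sum_i\bE\log W(w^i)-2\lambda\sum_{i<j}O_{ij}.
\end{equation}
Similarly, the densities of the concatenation are the sums of those of the pieces, each convolved with the law of the displacement separating it from the relevant end. For a probability $\nu$, Young's inequality gives
\begin{equation}\label{eq:young}
\|\nu*\rho\|\le\min\big(\|\rho\|,\ \|\nu\|\,\|\rho\|_1\big),
\end{equation}
and $\|\rho^\pm_w\|_1=\bE|w|$. In particular $O_{ij}\le D(w^i)D(w^j)$ and $D(w^1\cdots w^N)\le\sum_iD(w^i)$. The concatenation and the lengths of the pieces determine the pieces, so
\begin{equation}\label{eq:glue}
\cF(w^1\cdots w^N)\ge\sum_i\cF\big(w^i\bigm||w^i|\big)-2\lambda\sum_{i<j}O_{ij}.
\end{equation}
Here $\cF(w\mid|w|)\ge\cF(w)-\log(n+1)$ if $|w|\le n$.

Finally, let $P$ be a shift-invariant law on two-sided sequences of steps, and let $(\gamma_t)_{t\in\Z}$ be the corresponding walk, with $\gamma_0=0$. Write $s(P)$ for the entropy rate and $G_P(x)=\sum_{t\ge1}P(\gamma_t=x)$.

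\begin{definition}
We call $P$ an \emph{equilibrium state} if $s(P)-\lambda(1+2G_P(0))\ge\kappa$. The set of equilibrium states is denoted by $\cM$.
\end{definition}

The entropy rate is affine and upper semicontinuous \cite[Ch.~8]{Wa}, and $G_P(0)$ is affine and lower semicontinuous. Hence $\cM$ is convex and weakly compact.

\section{Main result: the dimension $d=3$}

We argue by contradiction, and assume for the rest of the paper that
\begin{equation}\label{H}\tag{H}
\limsup_{N\to\infty}\frac1N\log\bbE\sqrt{Z_N}=\frac\kappa2 .
\end{equation}

\noindent{\bf Notation.} The letters $C,c$ denote positive constants which may vary from one occurrence to the next. Unless stated otherwise they depend only on $\beta$ and $g$. The integer $L$ is large, and $k=\log L$.

\subsection{Coarse-graining and fractional moments}

Put $R=L^3$ and $C_0=300/\min(\beta,\beta^2)$.

\begin{definition}
A \emph{test} is a function $T(\omega)=\la f,\omega\ra+\la\omega,M\omega\ra$, where $f\ge0$, the matrix $M$ is symmetric with non-negative entries and zero diagonal, both are supported in $\Lambda_R$, and
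\[
\|f\|\le1,\qquad\sum_{x,y}M_{xy}^2\le1,\qquad\|M\|_{\rm op}\le k^{-1/2}.
\]
A \emph{battery} $\cT$ consists of the images of at most ten tests under the $48$ lattice symmetries and all translations. One of the ten is always the linear test with $f=|\Lambda_{2L}|^{-1/2}\ind_{\Lambda_{2L}}$. A path $w$ \emph{passes} $\cT$ if $T(\ell_w)\le C_0\sqrt k$ for all $T\in\cT$.
\end{definition}

A path in $\Lambda_{2L}$ which passes a battery has length at most
\begin{equation}\label{eq:nL}
n_L:=\big\lceil C_0\sqrt k\,|\Lambda_{2L}|^{1/2}\big\rceil=L^{3/2+o(1)} .
\end{equation}
This is where the exponent $2/3$ of the Harris criterion appears. Let $\cE_j$ be the set of paths whose first visit to $\{|x|=j\}$ occurs at their last step, at a point of height $j$.

\begin{proposition}\label{prop:exit}
For all large $L$, every battery $\cT$ and every $j\in[L,2L]$, the paths of $\cE_j$ which pass $\cT$ have weight at least $1/24$.
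\end{proposition}

\begin{proof}
Suppose that this fails for some large $L$ and some $\cT$ and $j$. As in the Simon--Lieb inequality \cite{Si}, we cut a path $\gamma$ of length $N$ into \emph{pieces}. Each piece ends when it first reaches distance $j$ from its starting point, and an incomplete remainder is left at the end. Call a piece good if it passes $\cT$, and bad otherwise. By symmetry, the possible good pieces have weight at most $1/4$.

Let $\varepsilon=L^{-7}$. We distinguish three classes of paths:
\begin{enumerate}
\item[(a)] $\|\ell_\gamma\|^2>C_*N$;
\item[(b)] $\gamma$ has fewer than $\varepsilon N$ bad pieces;
\item[(c)] neither (a) nor (b) holds.
\end{enumerate}
We fix $C_*=C_*(\beta,g)$ so large that class (a) has weight at most $e^{-N}$.

A path in $\Lambda_{2L}$ satisfies $\|\ell_w\|^2\ge|w|^2/|\Lambda_{2L}|$. Therefore
\[
V:=\sum_{w\subset\Lambda_{2L}}e^{|w|}W(w)\le e^{CL^3}.
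\]
Multiply the weight of every piece $w$, and of the remainder, by $e^{|w|/L^2}$, and divide the weight of every bad piece by $4V$. Good pieces have length at most $L^2$, so class (b) has weight at most
\[
e^{-N/L^2}(4V)^{\varepsilon N}\,V\sum_{i\ge0}\Big(\frac e4+\frac14\Big)^i\le CVe^{-N/(2L^2)}.
\]

Class (c) is handled by the following lemma, proved in Section \ref{sec:change}.

\begin{lemma}\label{lem:change}
There are $c_L>0$ and events $A_N$ such that $\bbP(A_N^c)\le e^{-c_LN}$, and $\bbP(\omega+\beta\ell_\gamma\in A_N)\le e^{-c_LN}$ for every $\gamma$ in class {\rm(c)}.
\end{lemma}

By the Cauchy--Schwarz inequality and the Gaussian shift formula,
\begin{gather*}
\bbE\sqrt{Z_N}\le\big(\bbE[Z_N\ind_{A_N}]\big)^{1/2}+\big(\bbE Z_N\cdot\bbP(A_N^c)\big)^{1/2},\\
e^{-\kappa N}\,\bbE[Z_N\ind_{A_N}]=\sum_{|\gamma|=N}W(\gamma)\,\bbP(\omega+\beta\ell_\gamma\in A_N).
\end{gather*}
Since $\sum_{|\gamma|=N}W(\gamma)=e^{o(N)}$, all three classes contribute exponentially little to the last sum. Hence $e^{-\kappa N/2}\bbE\sqrt{Z_N}$ decays exponentially, which contradicts \eqref{H}.
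\end{proof}

\subsection{The change of measure}\label{sec:change}

We prove Lemma \ref{lem:change}. Partition $\Z^3$ into cells $Rz+[0,R)^3$, $z\in\Z^3$. Each element of $\cT$ has a centre, namely its translation vector, and each cell contains the centres of at most $480R^3$ of them. A cell is \emph{flagged} if $T(\omega)\ge250\sqrt k$ for one of these $T$. Distinct cells whose indices are congruent modulo $3$ are flagged independently.

We use the standard bound for Gaussian quadratic forms \cite[Example 2.12]{BLM}: if $M$ is symmetric with zero trace, then
\[
\bbP\big(\la\omega,M\omega\ra>2\|M\|_{\rm HS}\sqrt t+2\|M\|_{\rm op}\,t\big)\le e^{-t}.
\]
Taking $t=100k$, and using the Gaussian tail for the linear part, we see that a cell is flagged with probability at most $960R^3L^{-100}\le L^{-90}$.

Say that a cell is \emph{near} $\gamma$ if it is within distance $R$ of $\gamma$. Let $\delta=L^{-24}$, and let $A_N$ be the event that no path of length $N$ is near more than $\delta N$ flagged cells.

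If $A_N$ fails, some path is near $n=\lceil\delta N/27\rceil$ flagged cells with congruent indices $z_1,\dots,z_n$. Listing them in the order in which the path approaches them, and setting $z_0=0$, we get $\sum_i|z_i-z_{i-1}|\le N+4n$. The number of such sequences is at most
\[
e^{\delta(N+4n)}\Big(\sum_ze^{-\delta|z|}\Big)^n\le(C\delta^{-3})^n .
\]
Thus $\bbP(A_N^c)\le(CL^{-18})^n\le e^{-n}$.

Now let $\gamma$ be in class (c). For each bad piece $w$, in its position in $\gamma$, choose $T\in\cT$ with $T(\ell_w)>C_0\sqrt k$, and call the cell containing its centre \emph{charged}. Charged cells are near $\gamma$. If there are $m$ of them, the bad pieces lie in a set of at most $(5R)^3m$ sites, on which $\ell_\gamma$ has mass at least $\varepsilon N$. By Cauchy--Schwarz, $\varepsilon^2N^2\le C_*N(5R)^3m$, so $m\ge cL^{-23}N$. In particular at least $32\delta N$ charged cells have congruent indices.

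For the element $T$ attached to a charged cell, write
\[
T(\omega+\beta\ell_\gamma)=T(\beta\ell_\gamma)+\la f+2\beta M\ell_\gamma,\omega\ra+\la\omega,M\omega\ra .
\]
The first term exceeds $300\sqrt k$, because $f$ and $M$ are non-negative. The second is odd in $\omega$. The third is even and centred, with variance at most $2$, so it is at least $-2$ with probability at least $1/2$. By symmetry, with probability at least $1/4$ this happens while the second term is non-negative. The cell is then flagged for $\omega+\beta\ell_\gamma$. The binomial lower tail bound now gives $\bbP(\omega+\beta\ell_\gamma\in A_N)\le e^{-\delta N}$. \qed

\subsection{Paths with small overlap}

Proposition \ref{prop:exit} holds for every battery. The next lemma lets us adapt the battery to the paths it selects.

\begin{lemma}\label{lem:minimax}
Let $S$ be a finite set of paths, let $\theta_1,\dots,\theta_q$ map $S$ to non-negative functions on a finite set, and let $t_1,\dots,t_q>0$. Suppose that for all $f_1,\dots,f_q\ge0$ of norm at most $1$, the set
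\[
\{w\in S:\la f_i,\theta_i(w)\ra\le t_i\text{ for all }i\}
\]
has weight at least $e^m$. Then some random path $w\in S$ satisfies $\cF(w)\ge m-q$ and $\|\bE\theta_i(w)\|\le qt_i$ for all $i$.
\end{lemma}

\begin{proof}
The function $\min(\cF(w),m)-\sum_i\la f_i,\bE\theta_i(w)\ra/t_i$ is continuous, concave in the law of $w$, and affine in $(f_i)$. For each $(f_i)$, its maximum is at least $m-q$. By the minimax theorem \cite{Sion}, there is a law for which
\[
\min(\cF(w),m)-\sum_i\|\bE\theta_i(w)\|/t_i\ge m-q.\qedhere
\]
\end{proof}

Take for $S$ the paths of $\bigcup_{L\le j\le2L}\cE_j$ of length at most $n_L$. Take $\theta_1=\ell_w$ and $\theta_2=\ell_w(\e(w)+\cdot)$, as functions on $\Lambda_{4L}$, and $t_1=t_2=C_0\sqrt k$. The sets $\cE_j$ are disjoint, so by Proposition \ref{prop:exit} the hypothesis holds with $e^m=L/24$. We obtain a random path $a$ such that
\begin{equation}\label{eq:a}
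a\in\bigcup_{L\le j\le2L}\cE_j,\qquad|a|\le n_L,\qquad\cF(a)\ge k-C,\qquad D(a)\le C\sqrt k .
\end{equation}
Averaging over the reflections of the second and third coordinates preserves \eqref{eq:a}. For each large $L$ we fix such a symmetric random path and call it $a_L$.

These paths serve first of all to bound $\cF$ from above.

\begin{lemma}\label{lem:crude}
Let $n$ be large and $s=a_{3n}$. Every random path $w$ with $|w|\le n$ satisfies $\cF(w)\le C\log n+C\Gamma$, where
\[
\Gamma=\max_\pm\sup_x\la\rho_w^\mp,\rho_s^\pm(\cdot+x)\ra\le C\sqrt{\log n}\,D(w).
\]
\end{lemma}

\begin{proof}
Concatenate $N$ independent copies of $w$ and $N$ of $s$, alternately. A copy of $s$ raises the height by at least $3n$ and has diameter at most $12n$. A copy of $w$ has diameter at most $n$. So the copies of $w$ are disjoint, and each piece can meet only a bounded number of neighbouring pieces. An overlap between $w$ and $s$ is at most $\Gamma$, and one between two copies of $s$ is at most $C\log n$. By \eqref{eq:glue}, the chain has $\cF\ge N(\cF(w)-C\log n-C\Gamma)$. On the other hand, its length is $O(N)$, so it has $\cF\le o(N)$.
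\end{proof}

\begin{proposition}\label{prop:upper}
There is $C_1$ such that, for $\eta\in(0,1]$ and $n\ge n_0(\eta)$, every random path $z$ with $|z|\le n$ and $D(z)\le\eta\sqrt{\log n}$ satisfies
\[
\cF(z)\le(1+C_1\eta)\log n .
\]
\end{proposition}

\begin{proof}
Concatenate $N=\lceil1/\eta\rceil$ independent copies of $z$. The overlaps sum to at most $2\log n$, and the chain has $D\le2\sqrt{\log n}$. By \eqref{eq:glue} and Lemma \ref{lem:crude},
\[
N\big(\cF(z)-\log(n+1)\big)\le C\log(Nn).\qedhere
\]
\end{proof}

\subsection{End of the proof}

The next two statements are the heart of the argument. Both are made under \eqref{H}.

\begin{proposition}\label{prop:inf}
Suppose that $\|G_P\|=\infty$ for every $P\in\cM$. For every $\eta>0$ and all large $L$, there is a random path $z$ with
\[
|z|\le3n_L,\qquad D(z)\le\eta\sqrt k,\qquad\cF(z)\ge(2-\eta)k .
\]
\end{proposition}

\begin{proposition}\label{prop:fin}
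Suppose that $\|G_P\|<\infty$ for some $P\in\cM$. There is $C'$ such that, for all large $L$, there is a random path $z$ with
\[
|z|\le C'n_L,\qquad D(z)\le C',\qquad\cF(z)\ge1.7\,k .
\]
\end{proposition}

One of the two hypotheses holds. Since $\log n_L=(3/2+o(1))k$ by \eqref{eq:nL}, either conclusion contradicts Proposition \ref{prop:upper} with $\eta$ small. Hence \eqref{H} is false. As $\bbE\sqrt{Z_N}\le\sqrt{\bbE Z_N}$, Theorem \ref{th:main} follows. \qed

\begin{rem}
Both constructions rest on the same observation. When two paths are joined at a point where the height is maximal, the junction can be read off from the result, and its position costs no entropy. The difficulty is that two copies of $a_L$ may overlap $Ck$ times, with $C$ large when $\beta$ is small. In Section \ref{sec:inf}, a quadratic test makes this constant small. In Section \ref{sec:fin}, we replace one of the copies by a much thinner path made from $P$.
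\end{rem}

\section{Proof of Proposition \ref{prop:inf}}\label{sec:inf}

Fix a large $B$. In this section $C$ does not depend on $B$, and $o(\cdot)$ refers to $L\to\infty$ with $B$ fixed. Let $\pi_r$ be the uniform probability on $\Lambda_{10r}$. We need two lemmas.

\begin{lemma}\label{lem:smooth}
There is $C_2=C_2(B)\ge1$ such that, for $r=\lceil C_2k\rceil$ and $L$ large, some random path $a$ satisfies \eqref{eq:a} and $\|\pi_r*\rho_a^\pm\|\le C\sqrt k/B$.
\end{lemma}

\begin{lemma}\label{lem:conn}
For all large $r$ there is a random path $y$ with $|y|\le r^2$, $D(y)\le Cr^{0.45}$, $\cF(y)\ge-Cr^{0.9}$ and $\bP(\e(y)=\cdot)\le C\pi_r$.
\end{lemma}

Lemma \ref{lem:conn} is proved in Appendix \ref{app:conn}. Take $a$ and $r$ from Lemma \ref{lem:smooth}. Let $\tilde a$ be an independent copy of $a$ travelled backwards and translated to start at $0$. Then $\rho^\pm_{\tilde a}=\rho_a^\mp$, and $\tilde a$ visits only non-positive heights. With independent copies $y^1,y^2,y^3$ of $y$, set
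\[
z=y^1\,a\,y^2\,\tilde a\,y^3 .
\]
Clearly $|z|\le3n_L$. Seen from either end of $z$, the densities of $a$ and $\tilde a$ are convolved with a law bounded by $C\pi_r$. Hence
\[
D(z)\le3D(y)+C\sqrt k/B=C\sqrt k/B+o(\sqrt k).
\]
Since $\pi_r\le8\,\pi_r*\pi_r$, the overlap of $a$ and $\tilde a$ is at most $C\|\pi_r*\rho_a^-\|^2\le Ck/B^2$. Every other overlap involves a copy of $y$, and is $o(k)$.

We claim that the five pieces are determined by $z$ and four integers in $[0,r^2]$: the lengths of the $y^i$, and the maximal height $m_*$ of the path $y^2\tilde a$. First remove $y^1$ and $y^3$. The maximal height of $ay^2\tilde a$ is $j+m_*$, where $j=h(\e(a))$, so $j$ is known. The path $a$ ends at the first visit to height $j$, and the length of $y^2$ gives the rest.

Thus $H(z)$ is at least the sum of the five entropies minus $4\log(r^2+1)$. By \eqref{eq:overlap},
\[
\cF(z)\ge2\cF(a)-Ck/B^2-o(k)\ge2k-Ck/B^2-o(k).
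\]
Taking $B$ large proves the proposition. \qed

\subsection{Choice of the kernel}

For a function $\varphi\ge0$ on $\Z^3$, put
\[
Y_\varphi(w)=\sum_{x,x'}\ell_w(x)\,\varphi(x'-x)\,\ell_w(x').
\]

\begin{lemma}\label{lem:ld}
There are $c_B>0$ and a finitely supported $\varphi\ge0$, with $\varphi(0)=0$ and $\|\varphi\|\le1$, such that for all large $n$ the set $\{w:|w|=n,\ Y_\varphi(w)\le Bn\}$ has weight at most $e^{-c_Bn}$.
\end{lemma}

\begin{proof}
Let $G_P^m(x)=\ind_{x\ne0}\sum_{t=1}^mP(\gamma_t=x)$, which is continuous in $P$. On $\cM$ we have $G_P(0)<\infty$, so $\|G_P^m\|\uparrow\infty$ as $m\to\infty$. By compactness, there is $m$ with $\|G_P^m\|>2B$ for all $P\in\cM$. Let $G^*$ be the element of least norm of the compact convex set $\{G_P^m:P\in\cM\}$, and let $\varphi=G^*/\|G^*\|$. (If $\cM$ is empty, take $\varphi=0$.) Then
\begin{equation}\label{eq:phi}
\la\varphi,G_P^m\ra\ge2B\qquad\text{for all }P\in\cM .
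\end{equation}

If the lemma fails for this $\varphi$, then along a sequence $n\to\infty$ there are random paths $w^n$ of length $n$ with $Y_\varphi(w^n)\le Bn$ and $\cF(w^n)\ge-o(n)$. Concatenate independent copies of $w^n$ and place the origin of time uniformly within a copy. This gives a shift-invariant law $P_n$ with $s(P_n)=H(w^n)/n$.

Pass to a subsequence along which $P_n\to P$ and the bounded sequence $\bE\|\ell_{w^n}\|^2/n$ converges. Upper semicontinuity gives $s(P)\ge\limsup H(w^n)/n$. Keeping only pairs of times at bounded distance from each other, we find
\[
1+2G_P(0)\le\lim\frac{\bE\|\ell_{w^n}\|^2}n,\qquad\la\varphi,G_P^m\ra\le\liminf\frac{\bE Y_\varphi(w^n)}n\le B .
\]
The first bound and $\cF(w^n)\ge-o(n)$ show that $P\in\cM$. The second then contradicts \eqref{eq:phi}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:smooth}}

Call a path \emph{regular} if each of its subpaths $w'$ of length $r$ has $Y_\varphi(w')>Br$. We first check that irregular paths can be discarded.

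Let $s=a_{3L^2}$, and include in our batteries the two linear tests $\rho_s^\pm/\|\rho_s^\pm\|$. Let $S_0$ be the set of paths of length at most $L^2$ which pass all translates of these two tests. Any random path in $S_0$ has $\Gamma\le Ck$ in Lemma \ref{lem:crude}, so $S_0$ has weight at most $L^C$. Subpaths of elements of $S_0$ belong to $S_0$. By submultiplicativity and Lemma \ref{lem:ld}, the irregular elements of $S_0$ therefore have weight at most $L^{2C}e^{-c_Br}$. We choose $C_2$ so that this is at most $1$.

Next, given $f\ge0$ supported in $\Lambda_{5L}$ with $\|f\|\le1$, set $\tilde f=\pi_{2r}*f$ and
\[
M_{xx'}=\tfrac12\big(\tilde f(x)\varphi(x'-x)+\tilde f(x')\varphi(x-x')\big).
\]
We have $\|M\|_{\rm HS}\le\|\tilde f\|\,\|\varphi\|\le1$ and $\|M\|_{\rm op}\le\|\tilde f\|_\infty\|\varphi\|_1\le r^{-3/2}\|\varphi\|_1$. So $\la\omega,M\omega\ra$ is a test when $L$ is large.

If $|x-x'|\le r$, then $(\pi_r*f)(x')\le8\tilde f(x)$. Consequently the local time $\ell'$ of a subpath of length $r$ of a regular path, in any position, satisfies
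\[
\la\pi_r*f,\ell'\ra\le8r\min_{\operatorname{supp}\ell'}\tilde f\le\frac8B\la\ell',M\ell'\ra .
\]
Cut a regular path $w$ into subpaths of length $r$ and a shorter remainder. The remainder contributes at most $r\|\pi_r*f\|_\infty\le1$. If $w$ passes a battery containing this quadratic test, we conclude that for every $x$,
\[
\la f,\pi_r*\ell_w(x+\cdot)\ra\le\frac8B\,C_0\sqrt k+1\le\frac{9C_0\sqrt k}B .
\]

We now apply Lemma \ref{lem:minimax} with $S,\theta_1,\theta_2,t_1,t_2$ as in the proof of \eqref{eq:a}, and with
\[
\theta_3=\pi_r*\theta_1,\qquad\theta_4=\pi_r*\theta_2,\qquad t_3=t_4=9C_0\sqrt k/B .
\]
Given $f_1,\dots,f_4$, use the battery made of the box test, the two tests $\rho_s^\pm/\|\rho^\pm_s\|$, the linear tests $f_1,f_2$, and the quadratic tests built from $f_3,f_4$. By Proposition \ref{prop:exit}, the regular paths of $S$ which pass it have weight at least $L/24-1$. They satisfy the four constraints, and the lemma follows. \qed

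\section{Proof of Proposition \ref{prop:fin}}\label{sec:fin}

Fix $P\in\cM$ with $\|G_P\|<\infty$. Averaging $P$ with its image under $(\gamma_t)\mapsto(\gamma_{-t})$, we may assume that it is invariant under this reversal. In this section $C$ may depend on $P$, but not on the large integer $K$ introduced below.

Let $G=\delta_0+G_P$ and $D_0=\|G\|$. Let $b_n=(\gamma_0,\dots,\gamma_n)$ and $H_n=H(b_n)$. The sequence $H_n-ns(P)$ is non-negative and non-decreasing, and $\bE\|\ell_{b_n}\|^2\le n(1+2G_P(0))$. Since $P\in\cM$,
\begin{equation}\label{eq:blocks}
\cF(b_n)\ge H_n-ns(P)\ge0,\qquad\rho^\pm_{b_n}\le G .
\end{equation}
Let $b^*_m$ denote $b_n$ with $n$ independent and uniform in $[m,2m)$. The law of $\e(b_m^*)$ has norm $\delta(m)/m$, where
\[
\delta(m)=\Big\|\sum_{m\le t<2m}P(\gamma_t=\cdot)\Big\| .
\]
Whenever $m_{i+1}\ge2m_i$ for all $i$, we have
\begin{equation}\label{eq:delta}
\sum_{i\ge1}\delta(m_i)^2\le\Big\|\sum_{t\ge m_1}P(\gamma_t=\cdot)\Big\|^2 .
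\end{equation}
The right-hand side is at most $D_0^2$, and it tends to $0$ as $m_1\to\infty$.

We use two lemmas, proved at the end of the section. The first provides a piece whose starting point can be recognized as an approximate maximum. Its exponent $1/2$ is the analogue of Sparre Andersen's persistence exponent \cite{SA}.

\begin{lemma}\label{lem:pers}
Let $K\ge4$ and $u\ge u_0(K)$. For every $m$ there is a random path $p$ such that:
\begin{enumerate}
\item $|p|\in\{m,2m,\dots,Km\}$, and $h(p_{jm})\le2u$ whenever $0\le jm<|p|$;
\item $\cF(p)\ge\frac12\log K$ and $D(p)\le D_0+1$;
\item $|\e(p)|$ is stochastically dominated by $2\max_{0\le j\le K+1}|\gamma_{jm}|$.
\end{enumerate}
\end{lemma}

The second is a version of Ottaviani's maximal inequality.

\begin{lemma}\label{lem:max}
There is $\eta\in(0,10^{-3})$, depending only on $P$, with the following property. Let $K\ge4$, $u\ge u_0(K)$ and $m\ge u$. If $P(|\gamma_n|>x)\le\eta$ for all $n\le2Km$, then
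\[
P\Big(\max_{0\le j\le K+1}|\gamma_{jm}|>2x+u\Big)\le2\cdot10^{-3}.
\]
\end{lemma}

We fix $K$, and then $u$. From now on $o(\cdot)$ refers to $L\to\infty$ with $K$ fixed.

\subsection{The construction at one scale}

Let $m$ be large. Let $x$ be the least integer such that $P(|\gamma_n|>x)\le\eta$ for all $n\le2Km$. By minimality, there is $n_*\le2Km$ with $P(|\gamma_{n_*}|\ge x)>\eta$. Since $G$ is finite everywhere, $P(|\gamma_m|\le2u)\to0$ as $m\to\infty$. So for large $m$ this probability is less than $\eta$, and $x\ge u$.

Choose $J=J(\eta)$ so that a binomial variable with parameters $(J,\eta)$ is at least $8$ with probability at least $1-10^{-3}$. Take the following independent ingredients:
\begin{itemize}
\item a copy $b^\downarrow$ of $b_m$, turned by a lattice symmetry (depending on that copy only) so that its end-point has height $-|\e(b^\downarrow)|$;
\item the path $p$ of Lemma \ref{lem:pers};
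\item $J$ copies $b^{\uparrow,1},\dots,b^{\uparrow,J}$ of $b_{n_*}$, turned likewise so that their end-points have height $+|\e(b^{\uparrow,j})|$;
\item a copy of $b^*_{Km}$.
\end{itemize}
Set
\[
v^\circ=b^\downarrow\,p\,b^{\uparrow,1}\cdots b^{\uparrow,J}\,b^*_{Km}.
\]
Let $v=v^\circ$ if $h(\e(v^\circ))\ge0$. Otherwise let $v$ be the image of $v^\circ$ under reflection of the first coordinate. In all cases $h(\e(v))\ge0$.

We call $v$ \emph{successful} if no reflection was made and $|\e(b^\downarrow)|\ge2u$. Outside an event of probability at most $4\cdot10^{-3}$, the pieces $b^\downarrow$, $p$ and $b^*_{Km}$ lower the height by at most $x$, $2(2x+u)\le6x$ and $x$ respectively. The blocks $b^{\uparrow,j}$ never lower the height, and together they raise it by at least $8x$ with probability at least $1-10^{-3}$. Hence $v$ is successful with probability at least $0.99$.

Turning a block multiplies the bound on $D$ by at most $48$, and the final reflection by at most $2$. Thus the overlaps between the ingredients of $v$ sum to at most $C$, and
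\begin{equation}\label{eq:level}
D(v)\le C,\qquad|v|\le C_3Km,\qquad\|\bP(\e(v)=\cdot)\|\le\frac{2\delta(Km)}{Km},
\end{equation}
where $C_3$ does not depend on $K$.

\subsection{Putting the scales together}

Let $m_i=K^{i-1}\lceil k\rceil$, and let $I$ be the largest integer with $m_{I+1}\le n_L$. Then $I\log K=(3/2+o(1))k$. Let $v^i$ be the path just constructed with $m=m_i$, and let $\nu_i$ be the law of its end-point. With all pieces independent, set
\[
z=b^*_{n_L}\;a_L\;v^1\cdots v^I .
\]
By \eqref{eq:level}, $|v^1\cdots v^{i-1}|\le2C_3m_i$ and $\|\nu_{i-1}\|\le2\delta(m_i)/m_i$. In particular $|z|\le Cn_L$.

\medskip\noindent{\bf The densities.} Seen from the start of $z$, everything but the first block is convolved with the law of $\e(b^*_{n_L})$. Seen from the end, everything but $v^I$ is convolved with the reflection of $\nu_I$. By \eqref{eq:young},
\[
\|\rho_z^+\|\le D_0+Cn_L\frac{\delta(n_L)}{n_L}\le C,\qquad\|\rho_z^-\|\le D(v^I)+Cn_L\|\nu_I\|\le CK .
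\]

\medskip\noindent{\bf The overlaps.} The overlap of $v^i$ with $v^{i-1}$ is at most $C$. Its overlap with $v^1\cdots v^{i-2}$ is at most $D(v^i)\,\|\nu_{i-1}\|\,2C_3m_{i-1}\le C$. Moreover, by \eqref{eq:young}, Cauchy--Schwarz and \eqref{eq:delta},
\[
\|\rho^+_{v^1\cdots v^I}\|\le C+\sum_{i=2}^I C_3Km_i\,\|\nu_{i-1}\|\le C+CK\sqrt I\Big(\sum_i\delta(m_i)^2\Big)^{1/2}=o(\sqrt k),
\]
because $m_1\to\infty$. Since $D(a_L)\le C\sqrt k$, the overlaps between $b^*_{n_L}$, $a_L$ and $v^1\cdots v^I$ are $o(k)$. Altogether, the overlaps between all the ingredients of $z$ sum to at most $CI+o(k)$.

\medskip\noindent{\bf The entropy.} Let $X$ be the list of all ingredients, before any symmetry is applied. Let $Y$ be the list of the lengths of the $I+1$ blocks of type $b^*$. We claim that
\begin{equation}\label{eq:decode}
H(X\mid z,Y)\le I\,(C+0.01\log K).
\end{equation}
To see this, we recover $v^I,\dots,v^1$ in this order. Let $\sigma_i$ be the time at which $v^i$ starts in $z$, and suppose that the time at which it ends is known. Using $Y$, we then know the time $t$ at which its ingredient $p$ ends. We reveal the symmetries used in $v^i$ and whether $v^i$ is successful; this costs entropy at most $C$. If $v^i$ is not successful we also reveal $|p|/m_i$, at an average cost of at most $0.01\log K$.

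Suppose that $v^i$ is successful. Consider those times $t-jm_i$, $1\le j\le K+1$, which do not precede the start of $a_L$. One of them is $\sigma_i$. Let $\hat\sigma$ be the earliest of these times at which the height of $z$ is largest.
\begin{itemize}
\item At those later than $\sigma_i$ the height is at most $h(z_{\sigma_i})$. This follows from Lemma \ref{lem:pers}(1), because $b^\downarrow$ descends by at least $2u$.
\item Those earlier than $\sigma_1$ fall in $a_L$ before its last point. There the height is strictly less than $h(z_{\sigma_1})$, and $h(z_{\sigma_1})\le h(z_{\sigma_i})$.
\end{itemize}
Hence $\sigma_1\le\hat\sigma\le\sigma_i$, and $(\sigma_i-\hat\sigma)/m_i$ is an integer in $[0,2C_3]$. Revealing it costs at most $C$.

In both cases we have found $\sigma_i$ and all the ingredients of $v^i$. Once $\sigma_1$ is known, $Y$ separates $b^*_{n_L}$ from $a_L$. This proves \eqref{eq:decode}.

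Now $H(z)\ge H(z\mid Y)=H(X\mid Y)-H(X\mid z,Y)$. By \eqref{eq:blocks}, every block contributes a non-negative amount to $\cF$, conditionally on its length. Using \eqref{eq:overlap}, \eqref{eq:a} and Lemma \ref{lem:pers}(2), we obtain
\[
\cF(z)\ge\cF(a_L)+I\Big(\frac12\log K-0.01\log K-C\Big)-o(k).
\]
Choose $K$ so large that $C\le0.01\log K$. Then
\[
\cF(z)\ge k+0.48\,I\log K-o(k)=(1.72-o(1))k .
\]
This proves Proposition \ref{prop:fin}. \qed

\subsection{Proof of Lemma \ref{lem:pers}}

Let $n$ be uniform in $\{1,\dots,K\}$ and $U$ uniform in $\{-u,\dots,u\}$, independent of each other and of $\gamma$. Choose $\tau$ uniformly among the times in $\{m,2m,\dots,nm\}$ at which $h(\gamma_\cdot)$ is maximal. Let $w$ be the portion of $\gamma$ between the times $U$ and $(n+1)m+U$. Cut it at time $\tau+U$, and write $w=p'p$.

The heights of $\gamma$ at times $t$ and $t+U$ differ by at most $u$, which gives (1). Property (3) follows from stationarity.

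By stationarity again, $w$ has the law of $b_{(n+1)m}$. The entropy of $n$ and \eqref{eq:blocks} then give $\cF(w)\ge\log K$. Since $H(w)\le H(p')+H(p)$ and $W(w)\le W(p')W(p)$, we get
\[
\cF(p')+\cF(p)\ge\log K .
\]
The map $t\mapsto(n+1)m-t$, together with $U\mapsto-U$, preserves the law of the construction and exchanges $p$ with the reversal of $p'$. Hence $\cF(p)=\cF(p')$, and $\cF(p)\ge\frac12\log K$.

The final time of $p$ is independent of $\gamma$, so $\rho_p^-\le G$. For the other end, let $Y_t=\sum_{t'\ge t}\ind\{\gamma_{t'}-\gamma_t=x\}$, which has mean $G(x)$. Then $\rho_p^+(x)\le\bE Y_{\tau+U}$. By Lemma \ref{lem:avg}, the positive part of $\rho_p^+(x)-G(x)$ is at most $KG(x)$, and for each $x$ it tends to $0$ as $u\to\infty$, uniformly in $m$. By dominated convergence, $\|\rho_p^+\|\le D_0+1$ for $u$ large. \qed

\subsection{Proof of Lemma \ref{lem:max}}

We first show that the mutual information $\mathcal I$ between the past and future steps of $\gamma$ is finite.

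By \eqref{eq:delta}, there are arbitrarily large $m$ with $\delta(m)^2\le1/\log m$. For such an $m$, concatenate $N=\lceil\log m\rceil$ independent copies of $b_m^*$. If $j-i\le2$, then $O_{ij}\le D_0^2$. If $j-i\ge3$, there are at least two intermediate displacements, and we convolve one with each density; \eqref{eq:young} then gives $O_{ij}\le4\delta(m)^2$. Thus $\sum O_{ij}\le CN$. Similarly, the chain has $D\le D_0+2N\delta(m)\le C\sqrt N$.

Combining \eqref{eq:glue}, \eqref{eq:blocks} and Lemma \ref{lem:crude}, we get $N(H_m-ms(P))\le CN$. By monotonicity $H_n-ns(P)$ is bounded, and therefore
\[
\mathcal I=\lim_{n\to\infty}(2H_n-H_{2n})\le2\sup_n\big(H_n-ns(P)\big)<\infty .
\]

Let $Y_t$ be the relative entropy of the conditional law of the steps after time $t$, given the steps up to $t$, with respect to their unconditional law. The sequence $(Y_t)$ is stationary with mean $\mathcal I$. By the entropy inequality, an event which depends on the steps after $t$ and has probability at most $\eta$ has conditional probability at most $(Y_t+\log2)/\log(1/\eta)$.

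Let $\tau$ be the first time in $\{m,\dots,(K+1)m\}$ at which $|\gamma_\tau|>2x+u$, and let $A$ be the event that it exists. On $A^c$ set $\tau=(K+1)m$. Let $U$ be independent and uniform in $\{0,\dots,u\}$, and let $t_*=(K+2)m$. On $A$ we have $|\gamma_{\tau+U}|>2x$, so
\[
|\gamma_{t_*}|>x\qquad\text{or}\qquad|\gamma_{t_*}-\gamma_{\tau+U}|>x .
\]
Given $U$, the time $\tau+U$ is a stopping time bounded by $t_*$, and $t_*\le2Km$. Therefore
\[
P(A)\le\eta+\frac{\bE Y_{\tau+U}+\log2}{\log(1/\eta)}\le\eta+\frac{\mathcal I+2}{\log(1/\eta)},
\]
where the last step holds for $u\ge u_0(K)$ by Lemma \ref{lem:avg}. It remains to choose $\eta$ small in terms of $\mathcal I$. \qed

\appendix
\section{Technical estimates}

\begin{lemma}\label{lem:avg}
Let $(Y_t)_{t\in\Z}$ be stationary, non-negative and integrable. Let $\tau$ take its values in a deterministic set of $q$ integers. Let $U$ be independent of $(Y,\tau)$ and uniform on an interval of at least $u$ integers. Then
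\[
\bE Y_{\tau+U}\le q\,\bE Y_0\qquad\text{and}\qquad\bE Y_{\tau+U}\le\bE Y_0+q\,\epsilon(u),
\]
where $\epsilon(u)$ depends only on the law of $Y$ and tends to $0$ as $u\to\infty$.
\end{lemma}

\begin{proof}
Let $A_t$ be the average of $Y_{t+U}$ over $U$. Then $\bE Y_{\tau+U}=\bE A_\tau$, and the first bound follows by summing over the values of $\tau$. By the $L^1$ ergodic theorem and stationarity, there is a variable $\bar Y$ of mean $\bE Y_0$ such that $\bE|A_t-\bar Y|\le\epsilon(u)$ for all $t$, with $\epsilon(u)\to0$. Finally $A_\tau\le\bar Y+\sum_t|A_t-\bar Y|$, where $t$ runs over the $q$ values of $\tau$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:conn}}\label{app:conn}

Let $l=\lfloor r^{3/4}\rfloor$, $n=\lfloor r^{1/4}\rfloor$ and $q=\lfloor r^{0.9}\rfloor$. By symmetry, $\bE\,\e(a_l)=(\bar m,0,0)$ for some $\bar m\in[l,2l]$. Choose $\vec n=(n_1,n_2,n_3)$ uniformly in $\{1,\dots,n\}^3$. For $i=1,2,3$, concatenate $n_i$ independent copies of $a_l$, turned towards the $i$-th coordinate direction. Then append a shortest path to an independent uniform point of $\Lambda_q$. This defines $y$. For large $r$, we have $|y|\le r^2$ and $|\e(y)|\le10r$.

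Given $\vec n$, the pieces are independent, and their values of $D$ sum to at most
\[
Cn\sqrt{\log r}+\sqrt{3q}\le Cr^{0.45}.
\]
So $D(y)\le Cr^{0.45}$, and the overlaps sum to at most $Cr^{0.9}$. The last piece has weight at least $e^{-Cq}$. By \eqref{eq:glue} and concavity,
\[
\cF(y)\ge-Cn\log r-Cq-Cr^{0.9}\ge-Cr^{0.9}.
\]

Given $\vec n$, the copies of $a_l$ have total displacement $\bar m\vec n+\xi$. Here $\xi$ is a sum of at most $3n$ independent centred vectors bounded by $4l$. Hoeffding's inequality gives $\bP(|\xi|>q\mid\vec n)\le6e^{-cr^{0.05}}$. For each $x$, at most $(4q/l+1)^3$ values of $\vec n$ satisfy $|x-\bar m\vec n|\le2q$. Therefore
\[
\bP(\e(y)=x)\le\frac{(4q/l+1)^3+6n^3e^{-cr^{0.05}}}{n^3\,|\Lambda_q|}\le Cr^{-3},
\]
which completes the proof. \qed

\end{document}
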